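\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\lazard}{\mathbb{L}}
\newcommand{\pt}{\operatorname{Spec} k}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent #1\par\nopagebreak}

\begin{document}

\title[Equivariant algebraic cobordism of a point]{Equivariant Algebraic Cobordism of a Point and Actions of the Multiplicative Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split diagonalizable group over a field $k$ of characteristic zero. C.~L.~Liu proved that the equivariant Lazard ring $\lazard_G(F)$ maps onto his equivariant algebraic cobordism ring $\Omega^G(\pt)$. We give a short proof of this theorem, in the same generality, starting from the definition of $\Omega^G(-)$. The only deep input is equivariant resolution of singularities. In place of the weak factorization theorem, we use a direct argument showing that the class of a smooth projective variety with a non-trivial $\Gm$-action comes from varieties of smaller dimension.
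\end{abstract}

\maketitle

\centerline{\sc Contents}
\medskip

\noindent\begin{tabular}{ll}
\S 1. & Introduction \\
\S 2. & Notations and assumptions \\
\S 3. & Preliminaries \\
\S 4. & Definition of the theory \\
\S 5. & Basic properties \\
\S 6. & The cobordism ring of a point \\
\multicolumn{2}{l}{References}
\end{tabular}

\bigskip

\section{Introduction}

The algebraic cobordism theory $\Omega(-)$ of M.~Levine and F.~Morel \cite{LM} is built from smooth varieties carrying line bundles, with coefficients in the Lazard ring $\lazard$. One of its basic results is that $\Omega(\pt) \cong \lazard$ in characteristic zero (Theorem 4.3.7 in \cite{LM}). The geometric half of this result is the surjectivity of $\lazard \to \Omega(\pt)$. To prove it, Levine and Morel use weak factorization \cite{AKMW} to show that the class of a variety is a birational invariant modulo contributions of smaller dimension, and then pass to a hypersurface.

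There are several equivariant versions of $\Omega(-)$. Those of \cite{HM} and \cite{Kr} are modeled on the Borel construction (see \cite{Haution} for the coefficient ring when $G$ is diagonalizable). We are concerned with the theory $\Omega^G(-)$ of C.~L.~Liu \cite{Liu}, which is modeled on tom Dieck's $MU_G(-)$. Its coefficients lie in the equivariant Lazard ring $\lazard_G(F)$ of M.~Cole, J.~P.~C.~Greenlees and I.~Kriz \cite{CGK}. Theorem 1 in \cite{Liu} states that $\lazard_G(F) \to \Omega^G(\pt)$ is surjective. In topology, M.~Hausmann has since shown that $\lazard_G(F) \to MU_G$ is an isomorphism \cite{Hausmann}.

Liu's proof, which is the only one known to us, is long. It needs the double point relations, a study of equivariant Picard groups, a reduction procedure for towers of projective bundles taken from \cite{Liu2}, and equivariant weak factorization. It then puts the function field of a $G$-variety in a normal form, deforms the resulting equations, and treats towers, projective spaces and finite orbits in turn.

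The purpose of this paper is to give a proof which needs none of these steps. Call a smooth projective $G$-variety negligible if its class is a combination of $1$ and of classes coming from varieties of smaller dimension. We make three short inductions.

\begin{enumerate}
\item Projective bundles $\PP(E \oplus L)$ are negligible. To see this we enlarge the base by a $\PP^1$-bundle, which allows us to lower the rank of $E$. It follows that smooth blow ups do not affect negligibility.
\item Varieties with a non-trivial $\Gm$-action are negligible. Here the same enlargement of the base allows us to lower the dimension of the fiber of a bundle. Birational invariance follows, because two birational varieties differ by divisors with such actions.
\item All varieties are negligible. For this we forget the coordinates of an affine model one at a time. The argument does not distinguish between tori and finite groups.
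\end{enumerate}

Several ingredients are borrowed. The general plan, birational invariance followed by a hypersurface argument, is that of \cite{LM} and \cite{Liu}. The blow up formula (Lemma \ref{lemma normal cone}) is standard, see Lemma 5.1 in \cite{LP}. Linear equivalences between projective subbundles, as in (1), occur in \cite{LM}, \cite{LP} and \cite{Liu}. The bundles in (2) are algebraic relatives of the $\Gamma$-construction of P.~Conner and E.~Floyd \cite{CF}, which D.~Sinha used for torus actions \cite{Sinha}. The variety which joins two birational varieties (Lemma \ref{lemma cobordism}) is J.~W{\l}odarczyk's birational cobordism \cite{W1}, as constructed in \cite{AKMW}. It is the elementary first step of the proof of weak factorization, and we use none of the later steps. Finally, the recent report \cite{Report} outlines a comparison of the non-equivariant theory $\Omega(-)$ with $MGL$ which is based on log resolution, and which was previously known assuming weak factorization as well. We have not compared that argument with ours, and we claim no priority for avoiding weak factorization when $G$ is trivial.

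The paper is organized as follows. Section \ref{sect notation} fixes our conventions. In section \ref{sect prelim}, we state the results that we quote and prove two geometric lemmas. Section \ref{sect defn} recalls the definition of $\Omega^G(-)$, which is all that we take from \cite{Liu}. In section \ref{sect basic}, we carry out (1) and dispose of the Chern class operators. In section \ref{sect point}, we carry out (2) and (3), and obtain Liu's theorem (Theorem \ref{thm main} in the text):

\medskip

\noindent\textbf{Theorem 1.}\quad{\it Let $G = G_f \times G_t$ be the product of a finite abelian group of exponent $e$ and a split torus, over a field $k$ of characteristic zero containing a primitive $e$-th root of unity. Then the homomorphism
$$\lazard_G(F) \to \Omega^G(\pt), \qquad a \mapsto a \cdot 1,$$
is surjective.}

\section{Notations and assumptions}
\label{sect notation}

Throughout, $G$ and $k$ are as in Theorem 1. Thus $G(k)$ is dense in $G$, and every representation of $G$ is a direct sum of characters. We write $T = \Gm$ for an auxiliary copy of the multiplicative group. The group $G \times T$ satisfies the same assumptions as $G$, so the results of section \ref{sect prelim} apply to it too.

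A $G$-variety is a reduced quasi-projective $k$-scheme with a $G$-action. It is $G$-irreducible if $G(k)$ permutes its irreducible components transitively. In that case every non-empty invariant open subset is dense. Unless we say otherwise, morphisms and birational maps are equivariant, subvarieties, ideals and divisors are invariant, and vector bundles are $G$-linearized. A $G$-prime divisor is a $G$-irreducible closed subvariety of codimension one. A \emph{smooth blow up} is the blow up of a smooth $G$-variety along a smooth, nowhere dense, closed subvariety.

We often omit pull-backs of bundles from the notation. In particular, a character defines a line bundle on every $G$-variety. We write $D \sim D'$ if $\OO(D) \cong \OO(D')$ as linearized bundles. If $h$ is a non-zero semi-invariant rational function on a smooth $G$-irreducible variety, then $\OO(\divi h)$ is freely generated by $h^{-1}$. It is therefore a character, and $\divi h \sim 0$ if $h$ is invariant. We denote by $\PP_B(E)$ the bundle of lines in a vector bundle $E$ on $B$. The group $G$ acts trivially on $\PP^1$.

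\section{Preliminaries}
\label{sect prelim}

We use the following three standard results.

\medskip

\noindent\textbf{(Emb)}\quad Every smooth $G$-variety has an immersion into $\PP(V)$ for some representation $V$. In particular, it has a linearized ample line bundle.

\medskip

\noindent\textbf{(Res)}\quad For every $G$-variety $X$, there is a projective birational morphism $\tilde X \to X$ with $\tilde X$ smooth, which is an isomorphism over the smooth locus of $X$.

\medskip

\noindent\textbf{(Prin)}\quad Let $X$ be a smooth $G$-variety and $I$ an ideal sheaf whose zero locus $Z(I)$ is nowhere dense. There is a sequence of smooth blow ups, with centers lying over $Z(I)$, after which $I$ becomes the ideal of a divisor whose $G$-prime components are smooth. If $S \subseteq X$ is a smooth divisor with no component in $Z(I)$, the sequence can be chosen so that the strict transform of $S$ is obtained from $S$ by smooth blow ups.

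\medskip

For \textbf{(Emb)}, see Theorem 1.6 in \cite{Sumihiro} and Proposition 1.7 in \cite{GIT} (one passes from $G_t$ to $G$ by tensoring the $G_f$-translates of an ample bundle). The other two statements are functorial resolution and principalization: see Theorems 3.35 and 3.36 and Proposition 3.9.1 in \cite{Kollar}, and also \cite{W2}. In the principalization, centers of codimension one are allowed, and each center has simple normal crossings with the transform of $S$ and the earlier exceptional divisors. The final divisor is a combination of the transforms of the exceptional divisors of the individual steps, each of which is smooth and invariant. This gives the form stated above.

\begin{lemma}
\label{lemma bundles}
Let $E$ be a vector bundle of rank $r \geq 1$ on a smooth $G$-irreducible variety $X$.
\begin{enumerate}
\item Over a dense open subset, $E$ is a direct sum of characters. If $r = 1$, then $E \cong \OO(D) \otimes \chi$ on $X$, for some divisor $D$ and character $\chi$.
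\item After a sequence of smooth blow ups of $X$, the bundle $E$ has a quotient line bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
By \textbf{(Emb)}, there is a line bundle $A$ such that $A$, $E \otimes A$ and $E^\vee \otimes A$ are generated by global sections, hence by semi-invariant global sections.

(1). Choose semi-invariant sections $s_1, \ldots, s_r$ of $E \otimes A$ and $s$ of $A$ which give bases at one generic point of $X$. The open set on which they give bases is invariant, hence dense, and there the $s_i/s$ form a semi-invariant frame of $E$. If $r = 1$, take $D$ to be the divisor of $s_1/s$.

(2). A non-zero semi-invariant section of $E^\vee \otimes A$ gives a generically surjective map $E \to A \otimes \chi$ for some character $\chi$. Its image is $I \cdot (A \otimes \chi)$ for an ideal $I$. Apply \textbf{(Prin)} to $I$.
\end{proof}

\begin{lemma}
\label{lemma cobordism}
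Let $f : Y' \to Y$ be a birational morphism of smooth projective $G$-irreducible varieties. Then there is a smooth projective $G$-irreducible variety $W$, with smooth $G$-prime divisors $Y$, $Y''$ and $D_i$, such that
$$Y \sim Y'' + \sum_i m_i D_i$$
for some integers $m_i$. Here $Y''$ is obtained from $Y'$ by smooth blow ups, and each $D_i$ has a non-trivial $T$-action commuting with $G$.
\end{lemma}

\begin{proof}
Choose an ample line bundle $A$ on $Y'$ such that the $\OO_Y$-algebra $\bigoplus_j f_* A^j$ is generated in degree one. The sheaf $f_* A$ is torsion free of rank one and $Y$ is smooth. So its double dual $M$ is a line bundle, and $f_* A = I M$ for an ideal $I$. Then $f_* A^j = I^j M^j$, and therefore $Y' = \Bl_I Y$.

Let $T$ act trivially on $Y$, and on $\PP^1$ by scaling the coordinate $t$. Let $W_0$ be the blow up of $Y \times \PP^1$ along the subscheme $Z(I) \times 0$. The strict transform of $Y \times 0$ is $Y'$. It is covered by the charts of $W_0$ with rings $\OO_Y[I/a][t/a]$, where $a$ is a local section of $I$. Such a ring is a polynomial ring over the ring $\OO_Y[I/a]$ of a chart of $Y'$. Hence $W_0$ is smooth along $Y'$.

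Apply \textbf{(Res)} to $W_0$, for the group $G \times T$. The fiber over $0$ becomes $Y' + \Delta$, where $\Delta$ is an effective divisor lying over $Z(I)$. Then apply \textbf{(Prin)} to the ideal of $\Delta$, with $S = Y'$, and call the result $W$. The fiber of $W$ over $\infty$ is $Y$. The fiber over $0$ is $Y'' + \sum_i m_i D_i$, where $Y''$ is the strict transform of $Y'$ and the $D_i$ are smooth, $T$-stable and lie over $Z(I)$. Since $t$ is $G$-invariant, we get the linear equivalence.

Let $v$ be the valuation along an irreducible component of $D_i$. This component lies over $Z(I)$, so $v(a) > 0$ for some non-zero rational function $a$ on a component of $Y$. The function $t^{v(a)}/a^{v(t)}$ has valuation zero, and so restricts to a non-zero rational function on our component of $D_i$. Its $T$-weight is non-zero. Hence $T$ acts non-trivially on $D_i$.
\end{proof}

\section{Definition of the theory}
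\label{sect defn}

We recall the definition from section 4 in \cite{Liu}. The complete flag $F$ gives a sequence of characters $\alpha_1, \alpha_2, \ldots$, in which $\alpha_1$ is trivial and every character occurs infinitely often. The ring $R = \lazard_G(F)$ contains the structure constants $b^{i,j}_s$, $d(\chi)^i_s$ and $f^i_{s,t}$ of the universal equivariant formal group law. The only relation among them that we need is the counit identity (Lemma 16.7 in \cite{CGK})
\begin{equation}
\label{eqn counit}
f^1_{s,0} = f^1_{0,s} = \delta_{s,1}.
\end{equation}

A cycle on a $G$-variety $X$ is an isomorphism class $[f : Y \to X, L_1, \ldots, L_s]$. Here $Y$ is smooth and $G$-irreducible, $f$ is projective, and the $L_j$ form an unordered list of line bundles on $Y$. The notation extends additively to all smooth $Y$. We write $1_Y$ for the cycle of the identity of $Y$, $[Y]$ for $[Y \to \pt]$, and $1$ for $[\pt]$.

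Consider the product, over $s \geq 0$, of the free $R$-modules on the cycles with $s$ line bundles. Projective push-forward acts on it by composition. For a line bundle $L$ on $X$, the operator $c(L)$ adds $f^*L$ to the list. For a finite set $S$ of positive integers, put
$$V^i_S(L) = \prod_{1 \leq j \leq i,\ j \notin S} c(L \otimes \alpha_j)$$
if $S \subseteq \{1, \ldots, i\}$, and $V^i_S(L) = 0$ otherwise. We omit $S$ when it is empty. An infinite Chern class operator is a sum
\begin{equation}
\label{eqn operator}
\sigma = \sum_{i_1, \ldots, i_r \geq 0} a_{i_1 \ldots i_r}\, V^{i_1}_{S_1}(L_1) \cdots V^{i_r}_{S_r}(L_r), \qquad a_{i_1 \ldots i_r} \in R.
\end{equation}
These generate a commutative ring, whose elements we simply call \emph{operators}.

The module $\Omega^G(X)$ is the $R$-span of the elements $f_*\, \sigma\, 1_Y$, with $f : Y \to X$ as above and $\sigma$ an operator on $Y$, modulo the following relations.

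\medskip

\noindent\textbf{(Sect)}\quad For a smooth, possibly empty, divisor $D$ on $Y$,
$$c(\OO(D))\, 1_Y = [D \to Y].$$

\noindent\textbf{(EFGL)}\quad For line bundles $L$, $M$ on $Y$ and a character $\chi$,
\begin{align*}
V^i(L) V^j(L)\, 1_Y &= \textstyle\sum_s b^{i,j}_s\, V^s(L)\, 1_Y, \\
V^i(L \otimes \chi)\, 1_Y &= \textstyle\sum_s d(\chi)^i_s\, V^s(L)\, 1_Y, \\
V^i(L \otimes M)\, 1_Y &= \textstyle\sum_{s,t} f^i_{s,t}\, V^s(L) V^t(M)\, 1_Y.
\end{align*}

\noindent One also imposes everything obtained from these by projective push-forward, smooth pull-back, operators and external product. So push-forwards and operators act on $\Omega^G(-)$. They satisfy the projection formula $\sigma f_* = f_* (f^*\sigma)$, where $f^*\sigma$ is obtained by pulling back the line bundles in $\sigma$.

\section{Basic properties}
\label{sect basic}

Let $\Omega_{<n}(X) \subseteq \Omega^G(X)$ be the $R$-span of the elements $f_*\, \sigma\, 1_Y$ with $\dim Y < n$. These submodules exhaust $\Omega^G(X)$, they are preserved by push-forwards and operators, and $\Omega_{<0}(X) = 0$. In this section, $\equiv$ denotes congruence modulo $\Omega_{<n}$.

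\begin{lemma}
\label{lemma divisors}
Let $D_0, D_1, D_2, \ldots$ be finitely many smooth divisors on a smooth $G$-variety $W$.
\begin{enumerate}
\item For any integers $m_i$, there are operators $\sigma_i$ such that
$$c\big(\OO(\textstyle\sum_i m_i D_i)\big)\, 1_W = \sum_i \sigma_i\, [D_i \to W].$$
\item If $W$ has pure dimension $n+1$, $D_0 \sim D_1 + D_2$, and $D_1$, $D_2$ meet transversally, then
$$[D_0 \to W] \equiv [D_1 \to W] + [D_2 \to W].$$
\end{enumerate}
\end{lemma}

\begin{proof}
By \textbf{(EFGL)} and \eqref{eqn counit},
\begin{equation}
\label{eqn tensor}
c(L \otimes M)\, 1_W = \big(c(L) + c(M) + \rho\, c(L)\, c(M)\big)\, 1_W,
\end{equation}
where $\rho = \sum_{s,t \geq 1} f^1_{s,t}\, V^s_{\{1\}}(L) V^t_{\{1\}}(M)$.

(1). Consider the set of line bundles $L$ such that $c(L)\, 1_W$ has the form $\sum_i \sigma_i [D_i \to W]$. By \textbf{(Sect)}, it contains $\OO$ and the $\OO(D_i)$. By \eqref{eqn tensor}, if it contains $L$, then it contains $L \otimes M$ if and only if it contains $M$. So it is a group.

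(2). Apply \eqref{eqn tensor} to $L = \OO(D_1)$ and $M = \OO(D_2)$. By \textbf{(Sect)} on $W$ and on $D_2$, the last term is $\rho\, [D_1 \cap D_2 \to W] \equiv 0$.
\end{proof}

\begin{lemma}
\label{lemma normal cone}
Let $\tilde Y \to Y$ be a smooth blow up, where $Y$ has pure dimension $n$. Let $Z$ be its center and $N$ the normal bundle of $Z$. Then
$$1_Y \equiv [\tilde Y \to Y] + [\PP_Z(N \oplus \OO) \to Y].$$
\end{lemma}

\begin{proof}
The fiber of $\Bl_{Z \times 0}(Y \times \PP^1) \to \PP^1$ over $\infty$ is $Y$. The fiber over $0$ is the transversal union of $\tilde Y$ and $\PP_Z(N \oplus \OO)$. Apply Lemma \ref{lemma divisors}(2) and push forward to $Y$.
\end{proof}

We now describe the enlargement of the base mentioned in the introduction. Let $L$ and $M$ be line bundles on a smooth $G$-variety $B$. Put $B' = \PP_B(L \oplus M)$, and identify $B$ with the section $\PP_B(M) \subseteq B'$. This is a smooth divisor with normal bundle $L \otimes M^{-1}$. So $L$ has an extension $L'$ to $B'$ given by
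\begin{equation}
\label{eqn enlarge}
L' = M \otimes \OO_{B'}(B), \qquad L'|_B \cong L.
\end{equation}

\begin{prop}
\label{prop proj bundle}
Let $E$ be a vector bundle of rank $r \geq 1$ on a smooth $G$-irreducible variety $C$. Let $B \to C$ be a smooth projective morphism, with $B$ of pure dimension $n - r$, and let $L$ be a line bundle on $B$. Then
$$[\PP_B(E \oplus L) \to C] \equiv 0.$$
\end{prop}

\begin{proof}
Put $P = \PP_B(E \oplus L)$. We use induction on $r + \dim C$.

\step{Step 1: Reduction to the case when $E$ has a quotient line bundle.}

Let $\tilde C \to C$ be a smooth blow up, with center $Z$ and normal bundle $N$. Since $P \to C$ is smooth, $P \times_C \tilde C$ is a smooth blow up of $P$, and Lemma \ref{lemma normal cone} gives
$$[P \to C] \equiv [P \times_C \tilde C \to C] + [\PP_{B_1}(E \oplus L) \to C], \qquad B_1 = B \times_C \PP_Z(N \oplus \OO).$$
The morphism $B_1 \to Z$ is smooth and projective, and $\dim Z < \dim C$. So the last term is $\equiv 0$, by the induction hypothesis for the $G$-irreducible components of $Z$. Hence we may replace $C$ by $\tilde C$, and the other data by their pull-backs. By Lemma \ref{lemma bundles}(2), we may then assume that there is an exact sequence $0 \to E' \to E \to M \to 0$ on $C$, with $M$ a line bundle.

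\step{Step 2: Lowering the rank.}

Take $B'$ and $L'$ as in \eqref{eqn enlarge}, and let $W = \PP_{B'}(E \oplus L')$. The preimage in $W$ of the divisor $B \subseteq B'$ is $P$. The two maps $\OO_W(-1) \to L'$ and $\OO_W(-1) \to E \to M$ vanish on the divisors $\PP_{B'}(E)$ and $\PP_{B'}(E' \oplus L')$ respectively. Since $L' = M \otimes \OO(B)$, we get
$$\PP_{B'}(E) \sim \PP_{B'}(E' \oplus L') + P.$$
The divisors on the right are transversal, because the first is smooth over $B'$. By Lemma \ref{lemma divisors}(2),
$$[P \to C] \equiv [\PP_{B'}(E) \to C] - [\PP_{B'}(E' \oplus L') \to C].$$
If $r = 1$, both terms on the right equal $[B' \to C]$, and they cancel. If $r \geq 2$, both are $\equiv 0$ by induction. Indeed, $E'$ has rank $r-1$, while $\PP_{B'}(E) = \PP_{\PP_B(E)}(M \oplus L)$ and $M$ has rank $1$.
\end{proof}

\begin{cor}
\label{cor blow up}
If $Y$ has pure dimension $n$ and $\tilde Y \to Y$ is a sequence of smooth blow ups, then $[\tilde Y \to Y] \equiv 1_Y$.
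\end{cor}

\begin{proof}
Combine Lemma \ref{lemma normal cone} with Proposition \ref{prop proj bundle}, taking for $B = C$ the $G$-irreducible components of each center.
\end{proof}

The next result shows that operators act as scalars modulo lower dimensions.

\begin{prop}
\label{prop scalar}
Let $Y$ be smooth and $G$-irreducible of dimension $n$. For every operator $\sigma$ on $Y$, there is an element $a \in R$ such that $\sigma\, 1_Y \equiv a\, 1_Y$.
\end{prop}

\begin{proof}
Let $D$ be any divisor on $Y$. By \textbf{(Prin)}, applied to the support of $D$, there is a sequence of smooth blow ups $\pi : \tilde Y \to Y$ such that $\pi^* D$ is a combination of smooth divisors. By Corollary \ref{cor blow up} and Lemma \ref{lemma divisors}(1),
\begin{equation}
\label{eqn vanish}
c(\OO(D))\, 1_Y \equiv \pi_*\, c(\OO(\pi^* D))\, 1_{\tilde Y} \equiv 0.
\end{equation}
By Lemma \ref{lemma bundles}(1), any line bundle has the form $L = \OO(D) \otimes \chi$. Then \textbf{(EFGL)} gives
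$$c(L)\, 1_Y = d(\chi)^1_0\, 1_Y + \Big( \sum_{s \geq 1} d(\chi)^1_s\, V^s_{\{1\}}(\OO(D)) \Big)\, c(\OO(D))\, 1_Y \equiv d(\chi)^1_0\, 1_Y.$$
The operators for which the statement holds form an $R$-algebra. So it holds for all polynomials in the $c(L)$, and it remains to treat an infinite sum \eqref{eqn operator}.

Write $L_j = \OO(D_j) \otimes \chi_j$. Choose $N_j$, larger than all elements of $S_j$, such that $\alpha_{N_j} = \chi_j^{-1}$. For $i \geq N_j$, we have
$$V^i_{S_j}(L_j) = V^i_{S_j \cup \{N_j\}}(L_j)\, c(\OO(D_j)).$$
Only finitely many terms of $\sigma$ have $i_j < N_j$ for all $j$. Call their sum $\sigma_0$, and group the other terms according to the first $j$ with $i_j \geq N_j$. This gives $\sigma = \sigma_0 + \sum_{j=1}^r \sigma_j\, c(\OO(D_j))$, where each $\sigma_j$ is again of the form \eqref{eqn operator}. By \eqref{eqn vanish}, $\sigma\, 1_Y \equiv \sigma_0\, 1_Y$.
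\end{proof}

\section{The cobordism ring of a point}
\label{sect point}

\begin{defn}
A smooth projective $G$-variety $Y$ of pure dimension $n$ is \emph{negligible} if
$$[Y] \in \Omega_{<n}(\pt) + R \cdot 1.$$
\end{defn}

Our goal is to show that every such $Y$ is negligible. This will be a purely geometric consequence of the following three rules.

\begin{lemma}
\label{lemma rules}
For smooth projective equidimensional $G$-varieties, the following hold.
\begin{enumerate}
\item A smooth blow up of $Y$ is negligible if and only if $Y$ is.
\item $\PP_B(L \oplus M)$ is negligible for all line bundles $L$, $M$ on $B$.
\item Let $D \sim \sum_i m_i D_i$ on $W$, where $D$ and the $D_i$ are smooth $G$-prime divisors. If all $D_i$ are negligible, then so is $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from Corollary \ref{cor blow up} and Proposition \ref{prop proj bundle}. For (3), \textbf{(Sect)} and Lemma \ref{lemma divisors}(1) give $[D \to W] = \sum_i \sigma_i [D_i \to W]$. By the projection formula and Proposition \ref{prop scalar} on each $D_i$, the class $[D]$ lies in $\sum_i R\, [D_i] + \Omega_{<\dim D}(\pt)$.
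\end{proof}

To study $T$-actions by induction, we need to let the variety vary in a bundle. Let $X$ be a smooth projective $(G \times T)$-variety. Let $B$ be a smooth, projective, geometrically irreducible $G$-variety, $L$ a line bundle on $B$, and $L^\times$ the complement of its zero section. Define
$$X_L = (L^\times \times X)/T, \qquad \text{where } (z\ell, x) \text{ is identified with } (\ell, zx) \text{ for } z \in T,$$
with the diagonal $G$-action. It is a Zariski locally trivial bundle over $B$ with fiber $X$. So it is smooth, and it is $G$-irreducible if $X$ is. It is projective, since an embedding $X \subseteq \PP(\bigoplus_j V_j)$, with $V_j$ of $T$-weight $j$, gives $X_L \subseteq \PP_B(\bigoplus_j V_j \otimes L^j)$.

The construction carries $(G \times T)$-equivariant divisors, line bundles and smooth blow ups of $X$ to $G$-equivariant ones of $X_L$. It carries the identity character $\tau$ of $T$ to the line bundle $L$. If $T$ acts trivially on $X$, then $X_L = X \times B$.

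\begin{prop}
\label{prop action}
Let $X$ be a smooth projective $G$-irreducible variety with a non-trivial $T$-action commuting with $G$. Then $X_L$ is negligible for all $B$ and $L$ as above. In particular, $X$ is negligible.
\end{prop}

\begin{proof}
We use induction on $\dim X$. In dimension zero there is no non-trivial action.

\step{Step 1: Representing $\tau$ by a divisor.}

Embed $X$ in a projective space, with $(G \times T)$-semi-invariant coordinates $x_0, \ldots, x_N$, none of which vanishes identically on $X$. The $T$-weights of the functions $x_j/x_0$ generate a subgroup $m\Z$, with $m > 0$ because the action is non-trivial. The subgroup $\mu_m$ acts trivially on $X$. Replacing $T$ by $T/\mu_m \cong \Gm$ and $L$ by $L^m$ does not change $X_L$, so we may assume that $m = 1$. Then some Laurent monomial $h$ in the $x_j/x_0$ satisfies
$$\OO(\divi h) \cong \tau \otimes \chi$$
as $(G \times T)$-linearized bundles, for some character $\chi$ of $G$. By \textbf{(Prin)} for $G \times T$ and Lemma \ref{lemma rules}(1), we may assume that $\divi h = \sum_i m_i D_i$, where the $D_i$ are smooth, $T$-stable, $G$-prime divisors.

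\step{Step 2: Lowering the dimension of the fiber.}

Take $B'$ and $L'$ as in \eqref{eqn enlarge}, with $M = \chi^{-1}$, and let $W = X_{L'}$. The preimage in $W$ of the divisor $B \subseteq B'$ is $X_L$. On $W$, the isomorphism of Step 1 becomes
$$\OO\big(\textstyle\sum_i m_i (D_i)_{L'}\big) \cong L' \otimes \chi \cong \OO(X_L).$$
If $T$ acts non-trivially on $D_i$, then $(D_i)_{L'}$ is negligible by induction. Otherwise $(D_i)_{L'} = D_i \times B' = \PP_{D_i \times B}(L \oplus M)$, which is negligible by Lemma \ref{lemma rules}(2). So $X_L$ is negligible by Lemma \ref{lemma rules}(3). The last assertion is the case $B = \pt$, $L = \OO$.
\end{proof}

\begin{cor}
\label{cor birational}
Let $Y$ and $Y'$ be birational smooth projective $G$-irreducible varieties. Then $Y$ is negligible if and only if $Y'$ is.
\end{cor}

\begin{proof}
Applying \textbf{(Res)} to the closure of the graph, we reduce to the case of a birational morphism $Y' \to Y$. Lemma \ref{lemma cobordism} then gives
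$$Y \sim Y'' + \sum_i m_i D_i \qquad \text{and} \qquad Y'' \sim Y - \sum_i m_i D_i.$$
The $D_i$ are negligible by Proposition \ref{prop action}. By Lemma \ref{lemma rules}(3), $Y$ is negligible if and only if $Y''$ is. By Lemma \ref{lemma rules}(1), $Y''$ is negligible if and only if $Y'$ is.
\end{proof}

We may therefore call any $G$-irreducible variety negligible if it is birational to a negligible smooth projective one.

\begin{cor}
\label{cor ruled}
Let $Z$ be a projective $G$-irreducible variety and $V$ a representation of dimension at least $2$. Then $Z \times \PP(V)$ is negligible. If $Z$ is smooth and $N$ is a vector bundle of rank at least $2$ on $Z$, then $\PP_Z(N)$ is negligible.
\end{cor}

\begin{proof}
By \textbf{(Res)}, we may assume that $Z$ is smooth. Let $T$ scale one semi-invariant coordinate of $\PP(V)$, and apply Proposition \ref{prop action}. The second statement reduces to the first by Lemma \ref{lemma bundles}(1).
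\end{proof}

We can now prove Liu's theorem.

\begin{thm}
\label{thm main}
With $G$ and $k$ as in Theorem 1, we have $\Omega^G(\pt) = \lazard_G(F) \cdot 1$.
\end{thm}

\begin{proof}
It suffices to show that every smooth projective $G$-irreducible variety is negligible. Indeed, Proposition \ref{prop scalar} then gives
$$\Omega_{<n+1}(\pt) \subseteq \Omega_{<n}(\pt) + R \cdot 1$$
for all $n \geq 0$, and $\Omega_{<0}(\pt) = 0$. By \textbf{(Emb)}, such a variety is birational to a closed subvariety of a representation: take the affine chart of a semi-invariant coordinate which does not vanish identically on it. So we are reduced to the following claim.

\step{Claim: Every $G$-irreducible closed subvariety $X$ of a representation $V$ is negligible.}

We use induction on $\dim V$. If $V = 0$, then $X = \pt$, which is negligible by definition. Otherwise write $V = V' \oplus \chi$, and let $u$ be the coordinate on $\chi$. The closure $X'$ of the image of $X$ in $V'$ is $G$-irreducible. By induction, it is birational to a negligible smooth projective variety $Y$. Put
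$$W = Y \times \PP(\chi \oplus k),$$
where $k$ is the trivial character. Then $X \subseteq X' \times \chi$ is birational to a $G$-irreducible closed subvariety $D \subseteq W$ which dominates $Y$ and is not contained in $\{u = \infty\}$. If $D = W$, we conclude by Corollary \ref{cor ruled}. If $D = \{u = 0\}$, then $D \cong Y$ and we are done. So assume that $D$ is a $G$-prime divisor different from $\{u = 0\}$.

Let $K$ be the ring of rational functions on $Y$. It is a product of fields which are permuted transitively by $G(k)$. Over $K$, the ideal of $D$ is generated by a unique monic polynomial $p \in K[u]$, of the same degree $d$ in every factor. For $g \in G(k)$, the polynomial $g \cdot p$ generates the same ideal and has leading term $g \cdot u^d$. So $g$ multiplies $p$ and $u^d$ by the same scalar, and the rational function $h = p/u^d$ is invariant. Its divisor has the form
$$\divi h = D - d\, \{u = 0\} + \sum_j n_j \big(Z_j \times \PP(\chi \oplus k)\big),$$
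where the $Z_j$ are $G$-prime divisors on $Y$.

Apply \textbf{(Prin)} to the support of this divisor. On the resulting blow up of $W$, the relation $\divi h \sim 0$ reads
$$\tilde D \sim \sum_i m_i D_i,$$
where $\tilde D$ and the $D_i$ are smooth $G$-prime divisors and $\tilde D$ is birational to $D$. Each $D_i$ is birational to $Y$, or to some $Z_j \times \PP(\chi \oplus k)$, or to an exceptional divisor $\PP_Z(N)$ with $N$ of rank at least $2$. All of these are negligible, by the choice of $Y$ and by Corollary \ref{cor ruled}. By Lemma \ref{lemma rules}(3), $\tilde D$ is negligible, and hence so is $X$. This proves the claim and the theorem.
\end{proof}

\begin{rmk}
By induction on the dimension, Proposition \ref{prop scalar} also shows that $\Omega^G(X)$ is generated over $\lazard_G(F)$ by the cycles $[Y \to X]$ without line bundles, for every $G$-variety $X$. This recovers the generation statement which precedes Theorem 1 in section 6 of \cite{Liu}.
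\end{rmk}

\begin{thebibliography}{99}

\bibitem{AKMW} D.~Abramovich, K.~Karu, K.~Matsuki and J.~W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. 15 (2002), 531--572.

\bibitem{CGK} M.~Cole, J.~P.~C.~Greenlees and I.~Kriz, \emph{Equivariant formal group laws}, Proc. London Math. Soc. 81 (2000), 355--386.

\bibitem{CF} P.~E.~Conner and E.~E.~Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

\bibitem{Hausmann} M.~Hausmann, \emph{Global group laws and equivariant bordism rings}, Ann. of Math. 195 (2022), 841--910.

\bibitem{Haution} O.~Haution, \emph{Dimension of fixed loci of diagonalizable groups via algebraic cobordism}, arXiv:2602.17451.

\bibitem{HM} J.~Heller and J.~Malag\'on-L\'opez, \emph{Equivariant algebraic cobordism}, J. Reine Angew. Math. 684 (2013), 87--112.

\bibitem{Kollar} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Studies 166, Princeton University Press, 2007.

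\bibitem{Kr} A.~Krishna, \emph{Equivariant cobordism of schemes}, Doc. Math. 17 (2012), 95--134.

\bibitem{LM} M.~Levine and F.~Morel, \emph{Algebraic cobordism}, Springer Monographs in Mathematics, 2007.

\bibitem{LP} M.~Levine and R.~Pandharipande, \emph{Algebraic cobordism revisited}, Invent. Math. 176 (2009), 63--130.

\bibitem{Liu} C.~L.~Liu, \emph{Equivariant algebraic cobordism and equivariant formal group laws}, arXiv:1305.2053.

\bibitem{Liu2} C.~L.~Liu, \emph{Equivariant algebraic cobordism and double point relations}, arXiv:1110.5282.

\bibitem{GIT} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem{Report} \emph{Report on the first Jane Street Math+AI Workshop}, section ``Algebraic cobordism and the Lazard ring'', arXiv:2612.50916.

\bibitem{Sinha} D.~Sinha, \emph{Computations of complex equivariant bordism rings}, Amer. J. Math. 123 (2001), 577--605.

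\bibitem{Sumihiro} H.~Sumihiro, \emph{Equivariant completion II}, J. Math. Kyoto Univ. 15 (1975), 573--605.

\bibitem{W1} J.~W{\l}odarczyk, \emph{Birational cobordisms and factorization of birational maps}, J. Algebraic Geom. 9 (2000), 425--449.

\bibitem{W2} J.~W{\l}odarczyk, \emph{Simple Hironaka resolution in characteristic zero}, J. Amer. Math. Soc. 18 (2005), 779--822.

\end{thebibliography}

\end{document}
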